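# Relocated fixed-point iterations beyond bounded variation: the sharp stepsize threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atenas, Bauschke, Dao and Tam proved that relocated fixed-point iterations converge under a summability condition. For Douglas–Rachford splitting, their condition says that the stepsizes have bounded variation. We extend their theorem to square-summable perturbations of such stepsizes and prove a last-iterate residual rate $o(n^{-1/2})$. We also determine the exact threshold. Given nonincreasing bounds $|\log\gamma_n|\le\varepsilon_n$ and $|\log(\gamma_{n+1}/\gamma_n)|\le\tau_n$, variable-stepsize Douglas–Rachford converges for all such stepsizes and all solvable monotone inclusions if and only if $\sum_n\min\{\varepsilon_n^2,\tau_n\}<\infty$.

## 1. Introduction

### 1.1 Setting

Let $X$ be a real Hilbert space and $\Gamma\subseteq(0,\infty)$. Let $(T_\gamma)_{\gamma\in\Gamma}$ be operators on $X$, and put $G_\gamma=\mathrm{Id}-T_\gamma$. We use the following hypothesis.

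**(H)** Each $\operatorname{Fix}T_\gamma$ is nonempty, each map $\gamma\mapsto T_\gamma x$ is continuous, and for some $\mu>0$,
$$\mu\|G_\gamma x-G_\gamma y\|^2\le 2\langle G_\gamma x-G_\gamma y,\,x-y\rangle\qquad(x,y\in X,\ \gamma\in\Gamma).\tag{1}$$

An $\alpha$-averaged family satisfies (1) with $\mu=1/\alpha>1$.

Following [1], operators $Q_{\delta\gets\gamma}:X\to X$ are *fixed-point relocators* if:

- $Q_{\delta\gets\gamma}$ is Lipschitz with constant $L_{\delta\gets\gamma}\ge1$ and maps $\operatorname{Fix}T_\gamma$ bijectively onto $\operatorname{Fix}T_\delta$;
- for $c\in\operatorname{Fix}T_\gamma$, the map $\delta\mapsto Q_{\delta\gets\gamma}c$ is continuous and $Q_{\beta\gets\delta}Q_{\delta\gets\gamma}c=Q_{\beta\gets\gamma}c$.

These properties imply that $Q_{\gamma\gets\gamma}$ is the identity on $\operatorname{Fix}T_\gamma$. The relocated iteration is
$$x_{n+1}=Q_{\gamma_{n+1}\gets\gamma_n}T_{\gamma_n}x_n.\tag{2}$$
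For maximally monotone $A,B$, the *relocated Douglas–Rachford (DR) algorithm* is (2) with
$$T_\gamma=\mathrm{Id}-J_{\gamma A}+J_{\gamma B}(2J_{\gamma A}-\mathrm{Id}),\qquad Q_{\delta\gets\gamma}=\tfrac\delta\gamma\mathrm{Id}+\big(1-\tfrac\delta\gamma\big)J_{\gamma A},$$
where $J_A=(\mathrm{Id}+A)^{-1}$.

### 1.2 Previous results

The main theorem of Atenas, Bauschke, Dao and Tam [1, Theorem 4.5] gives weak convergence of (2) for continuous $\alpha$-averaged families, provided that
$$\gamma_n\to\bar\gamma\in\Gamma\quad\text{and}\quad\sum_n(L_{\gamma_{n+1}\gets\gamma_n}-1)<\infty.\tag{3}$$
For DR, (3) means that $\gamma_n$ has a positive limit and $\sum|\gamma_{n+1}-\gamma_n|<\infty$. Bounded variation is also the hypothesis of He, Yang and Wang [2] for ADMM and of Lorenz and Tran-Dinh [3] for DR.

Atenas, Dao and Tam [4] extended the theorem to relaxed iterations of conically averaged operators and to forward–backward schemes. They still assume (3), and they obtain a best-iterate residual rate $o(n^{-1/2})$. Atenas, Simi and Tam [5] proved linear rates under bounded linear regularity. For constant stepsizes, the last-iterate rate $o(n^{-1/2})$ is known; see Davis and Yin [6].

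The results known to us that allow unbounded variation need extra assumptions. Tang and Toh [7] require one of the two functions in ADMM to be strongly convex. Xiao and Razaviyayn [8] assume that the ADMM iterates are bounded and obtain best-iterate residual decay, but not convergence of the iterates.

### 1.3 New results

We compare $(\gamma_n)$ with a reference sequence $(\beta_n)$ that appears only in the analysis. For $\beta,\gamma\in\Gamma$, put $P_{\beta\gets\gamma}=Q_{\beta\gets\gamma}$ if $\beta\ne\gamma$, and $P_{\gamma\gets\gamma}=\mathrm{Id}$.

Define the *defect* $\kappa(\beta,\gamma)$ as the least $\kappa\ge0$ such that, with $P=P_{\beta\gets\gamma}$, the following hold for all $x\in X$ and $\delta\in\Gamma$:

- **(K1)** $P-\mathrm{Id}$ is $\kappa$-Lipschitz.
- **(K2)** $\|G_\beta Px-G_\gamma x\|\le\kappa\|G_\gamma x\|$.
- **(K3)** $\|Q_{\delta\gets\beta}Px-Q_{\delta\gets\gamma}x\|\le\kappa\|G_\gamma x\|$ and $\|PQ_{\gamma\gets\delta}x-Q_{\beta\gets\delta}x\|\le\kappa\|G_\delta x\|$.

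If no such $\kappa$ exists, set $\kappa(\beta,\gamma)=\infty$. We always have $\kappa(\gamma,\gamma)=0$.

**Theorem 1.** *Assume (H), and let $(Q_{\delta\gets\gamma})$ be relocators. Let $(\gamma_n)$ and $(\beta_n)$ be sequences in $\Gamma$ converging to $\bar\gamma\in\Gamma$, with*
$$\sum_n(L_{\beta_{n+1}\gets\beta_n}-1)<\infty,\qquad\sum_n\kappa(\beta_n,\gamma_n)^2<\infty.$$
*Let $(\lambda_n)$ satisfy $\nu:=\inf_n\lambda_n(\mu-\lambda_n)>0$, and let $(\eta_n)\in\ell^2$. Suppose that*
$$x_{n+1}=Q_{\gamma_{n+1}\gets\gamma_n}(x_n-\lambda_nG_{\gamma_n}x_n)+e_n,\qquad\|e_n\|\le\eta_nr_n,\qquad r_n:=\|G_{\gamma_n}x_n\|.\tag{4}$$

*(a) Then $\sum r_n^2<\infty$, and $\lim\|x_n-c\|$ exists for every $c\in\operatorname{Fix}T_{\bar\gamma}$. The sequences $(x_n)$ and $(T_{\gamma_n}x_n)$ converge weakly to the same point of $\operatorname{Fix}T_{\bar\gamma}$.*

*(b) If also $Q_{\gamma\gets\gamma}=\mathrm{Id}$ for all $\gamma$ and $\sum\kappa(\beta_{n+1},\beta_n)<\infty$, then $r_n=o(n^{-1/2})$.*

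The convergence theorem of [1] is the case $\beta_n=\gamma_n$, $\lambda_n=1$, $e_n=0$ of part (a).

Write $(\gamma_n)\in BV+\ell^2$ if some real sequence $(\beta_n)$ satisfies
$$\sum_n|\beta_{n+1}-\beta_n|+\sum_n(\gamma_n-\beta_n)^2<\infty.$$
For example, $1+(-1)^n(n+2)^{-0.51}$ lies in $BV+\ell^2$ but has unbounded variation.

Section 3.1 defines a class of *splitting schemes*. It contains DR, graph-based DR, Malitsky–Tam and Davis–Yin splitting. For this class we prove that $\kappa(\beta,\gamma)=O(|\beta-\gamma|)$, which gives the next result.

**Theorem 2.** *Let $\Gamma\subset(0,\infty)$ be a compact interval. Consider a splitting scheme that satisfies (1) and whose inclusion has a solution. Let $(x_n)$ satisfy (4) with the relocator (9), where $(\lambda_n)$ and $(\eta_n)$ are as in Theorem 1.*

*If $\gamma_n\in\Gamma$ and $(\gamma_n)\in BV+\ell^2$, then $x_n$ converges weakly to a fixed point of $T_{\bar\gamma}$, where $\bar\gamma=\lim\gamma_n$. All resolvent outputs converge weakly to the same solution of the inclusion, and $r_n=o(n^{-1/2})$.*

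The stepsizes may depend on the iterates in any way. For instance, any adaptive rule for DR converges if its proposals are clipped to $|\log(\gamma_n/\bar\gamma)|\le C(n+1)^{-0.51}$.

The next theorem shows that this is sharp. We centre the stepsizes at $1$; other centres follow by rescaling $A$ and $B$. We write $N_V$ for the normal cone operator of $V$.

**Theorem 3.** *Let $(\varepsilon_n)$ and $(\tau_n)$ be positive and nonincreasing. Call $(\gamma_n)$ admissible if $|\log\gamma_n|\le\varepsilon_n$ and $|\log(\gamma_{n+1}/\gamma_n)|\le\tau_n$ for all $n$.*

*(a) If $\sum\min\{\varepsilon_n^2,\tau_n\}<\infty$, every admissible sequence lies in $BV+\ell^2$. Hence relocated DR converges weakly whenever $\operatorname{zer}(A+B)\ne\emptyset$.*

*(b) If $\sum\min\{\varepsilon_n^2,\tau_n\}=\infty$, there exist an admissible sequence $\gamma_n\to1$, a closed subspace $V\subset L^2(\mathbb R)$, a maximally monotone $B$ with $0\in B0$, and a starting point such that relocated DR with $A=N_V$ satisfies*
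$$\|x_n\|\ge\|J_{\gamma_nA}x_n\|\to\infty.$$

Taking $\tau_n=2\varepsilon_n$ makes the increment bound vacuous, and the criterion becomes $\sum\varepsilon_n^2<\infty$. For $\varepsilon_n\asymp n^{-p}$ and $\tau_n\asymp n^{-q}$, convergence is guaranteed exactly when $p>1/2$ or $q>1$. Section 5 shows that the exponent $1/2$ cannot be lowered even for feasibility problems with two linear subspaces.

## 2. Proof of Theorem 1

We show that a deviation in the stepsize acts as an error proportional to the residual. The idea that square-summable relative errors are harmless comes from work of Han and He [9] on the proximal point method.

**Lemma 4.** *Let $G$ satisfy (1), let $Gc=0$, and let $\lambda(\mu-\lambda)\ge\nu>0$. If $w=x-\lambda Gx$ and $\|e\|\le\sigma\|Gx\|$, then*
$$(\|w-c\|+\|e\|)^2\le\Big(1+\frac{2\sigma^2}\nu\Big)\Big(\|x-c\|^2-\frac\nu2\|Gx\|^2\Big),\tag{5}$$
$$\|G(w+e)\|^2\le\Big(1+\frac{\sigma^2}\nu\Big)\|Gx\|^2.\tag{6}$$

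*Proof.* By (1), $\|w-c\|^2\le\|x-c\|^2-\nu\|Gx\|^2$. By Cauchy–Schwarz,
$$(\|w-c\|+\sigma\|Gx\|)^2\le(1+2\sigma^2/\nu)\big(\|w-c\|^2+\tfrac\nu2\|Gx\|^2\big).$$
Together these give (5).

Put $d=G(w+e)-Gx$. By (1), $\mu\|d\|^2\le2\langle d,e\rangle-2\lambda\langle d,Gx\rangle$. Hence
$$\lambda\big(\|G(w+e)\|^2-\|Gx\|^2\big)=2\lambda\langle d,Gx\rangle+\lambda\|d\|^2\le2\langle d,e\rangle-(\mu-\lambda)\|d\|^2\le\frac{\|e\|^2}{\mu-\lambda}.$$
Since $0<\lambda<\mu$, this proves (6). ∎

**Step 1: pass to the reference stepsizes.** Write
$$P_n=P_{\beta_n\gets\gamma_n},\quad\kappa_n=\kappa(\beta_n,\gamma_n),\quad Q_n=Q_{\beta_{n+1}\gets\beta_n},\quad L_n=L_{\beta_{n+1}\gets\beta_n}.$$
After discarding finitely many terms, we may assume $\kappa_n\le1/2$. Put
$$u_n=P_nx_n,\quad\hat r_n=\|G_{\beta_n}u_n\|,\quad w_n=x_n-\lambda_nG_{\gamma_n}x_n,\quad\hat w_n=u_n-\lambda_nG_{\beta_n}u_n.$$
By (K2), $r_n\le2\hat r_n$. By (6) with $e=0$, $\|G_{\gamma_n}w_n\|\le r_n$. We therefore have
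$$\begin{aligned}
\|u_{n+1}-P_{n+1}Q_{\gamma_{n+1}\gets\gamma_n}w_n\|&\le(1+\kappa_{n+1})\eta_nr_n&&\text{by (K1)},\\
\|P_{n+1}Q_{\gamma_{n+1}\gets\gamma_n}w_n-Q_{\beta_{n+1}\gets\gamma_n}w_n\|&\le\kappa_{n+1}r_n&&\text{by (K3)},\\
\|Q_{\beta_{n+1}\gets\gamma_n}w_n-Q_nP_nw_n\|&\le\kappa_nr_n&&\text{by (K3)},\\
\|Q_nP_nw_n-Q_n\hat w_n\|&\le2L_n\lambda_n\kappa_nr_n&&\text{by (K1), (K2)}.
\end{aligned}$$
The sequences $(L_n)$ and $(\lambda_n)$ are bounded. Adding the four estimates gives a sequence $(\sigma_n)\in\ell^2$ with
$$u_{n+1}=Q_n\hat w_n+f_n,\qquad\|f_n\|\le\sigma_n\hat r_n.\tag{7}$$

**Step 2: descent.** Fix $c\in\operatorname{Fix}T_{\bar\gamma}$ and let $c_n=Q_{\beta_n\gets\bar\gamma}c$. Then $G_{\beta_n}c_n=0$, $Q_nc_n=c_{n+1}$ and $c_n\to c$.

By (7), $\|u_{n+1}-c_{n+1}\|\le L_n(\|\hat w_n-c_n\|+\|f_n\|)$. Thus (5) gives
$$\|u_{n+1}-c_{n+1}\|^2\le(1+\zeta_n)\|u_n-c_n\|^2-\tfrac\nu2\hat r_n^2,\qquad1+\zeta_n:=L_n^2(1+2\sigma_n^2/\nu).$$
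Here $\zeta_n\ge0$ and $\sum\zeta_n<\infty$. Divide by $\prod_{j\le n}(1+\zeta_j)$ and telescope. This shows that $\|u_n-c_n\|$ converges and $\sum\hat r_n^2<\infty$. Hence $\sum r_n^2<\infty$.

Let $c_n'=Q_{\gamma_n\gets\bar\gamma}c$. Then $c_n'\to c$ and $P_nc_n'=c_n$. By (K1),
$$\|(u_n-c_n)-(x_n-c_n')\|\le\kappa_n\|x_n-c_n'\|.$$
It follows first that $\|x_n-c_n'\|\le2\|u_n-c_n\|$, and then that $u_n-x_n\to0$. So $\lim\|x_n-c\|$ exists.

**Step 3: weak convergence.** Suppose $x_n\rightharpoonup x$ along a subsequence. We have $G_{\gamma_n}x_n-G_{\gamma_n}x\to-G_{\bar\gamma}x$ strongly. Passing to the limit in
$$\mu\|G_{\gamma_n}x_n-G_{\gamma_n}x\|^2\le2\langle G_{\gamma_n}x_n-G_{\gamma_n}x,\,x_n-x\rangle$$
gives $G_{\bar\gamma}x=0$. So every weak cluster point lies in $\operatorname{Fix}T_{\bar\gamma}$. Opial's lemma and $r_n\to0$ now prove (a).

**Step 4: the rate.** Under the hypotheses of (b), $Q_n=P_{\beta_{n+1}\gets\beta_n}$. For large $n$, the map $Q_n-\mathrm{Id}$ is $1/2$-Lipschitz. By the contraction principle, $Q_n$ is then bijective with a $2$-Lipschitz inverse. So (7) can be written as $u_{n+1}=Q_n(\hat w_n+f_n')$ with $\|f_n'\|\le2\sigma_n\hat r_n$.

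By (K2) and (6),
$$\hat r_{n+1}^2\le\big(1+\kappa(\beta_{n+1},\beta_n)\big)^2(1+4\sigma_n^2/\nu)\,\hat r_n^2.$$
The product of these factors converges. Hence $\hat r_n^2\le C\hat r_j^2$ for all large $j$ and all $n\ge j$. Therefore
$$n\hat r_n^2\le2C\sum_{j\ge n/2}\hat r_j^2\to0.\qquad∎$$

## 3. Splitting schemes

### 3.1 Definition and examples

A *splitting scheme* consists of:

- maximally monotone operators $A_1,\dots,A_N$ on $X$;
- Lipschitz maps $F_i:X^N\to X$, where $F_1=0$, $F_i(z)$ depends only on $z_1,\dots,z_{i-1}$, and $F(\xi):=\sum_iF_i(\xi,\dots,\xi)$ is monotone;
- a matrix $D=\operatorname{diag}(d_1,\dots,d_N)$ with $d_i>0$, and a strictly lower triangular matrix $E$, with $\mathbf1^\top(D-E)\mathbf1=0$;
- a matrix $S\in\mathbb R^{N\times m}$ with $\ker S^\top=\mathbb R\mathbf1$.

Matrices act blockwise on powers of $X$. The associated inclusion is $0\in\sum_iA_i\xi+F\xi$.

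For $x\in X^m$, define the resolvent outputs $z=z^\gamma(x)$ recursively, and then define $T_\gamma$, by
$$z_i=J_{(\gamma/d_i)A_i}(y_i),\qquad d_iy_i=(Sx+Ez)_i-\gamma F_i(z),\qquad T_\gamma x=x-S^\top z.\tag{8}$$
Since $\operatorname{ran}S=\mathbf1^\perp$, we can choose $k\in\mathbb R^m$ with $Sk=(D-E)\mathbf1$. Set
$$Q_{\delta\gets\gamma}x=\tfrac\delta\gamma x+\big(1-\tfrac\delta\gamma\big)\,k\otimes z_1^\gamma(x).\tag{9}$$
Relocators of this kind, which use only the first resolvent, come from [1, 4].

Write $\Delta$ for the difference between the values at two inputs. Monotonicity of the $A_i$ gives
$$\langle\Delta x,S^\top\Delta z\rangle\ge\langle(D-E)\Delta z,\Delta z\rangle+\gamma\sum_i\langle\Delta F_i,\Delta z_i\rangle.$$
This verifies (1) in the following examples.

- **DR.** Take $S=(1,-1)^\top$, $D=I$, $E_{21}=2$ and $F_i=0$. Then $k=1$ and $\mu=2$, and (9) is the DR relocator.
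- **Graph-based DR** [10], which includes Malitsky–Tam splitting up to scaling. Here $F_i=0$, the $d_i$ are the degrees of a connected graph, and $E_{ij}=2$ on its edges $j<i$. The matrix $SS^\top$ is the Laplacian of a connected spanning subgraph. The symmetric part of $D-E$ is the Laplacian of the whole graph, so $\mu=2$.
- **Davis–Yin splitting** [11]. Take the DR data with $F_2(z)=Fz_1$, where $F$ is $\rho$-cocoercive. Then $\langle\Delta F_2,\Delta z_2\rangle\ge-\|\Delta z_1-\Delta z_2\|^2/(4\rho)$. So $\mu=2-(\max\Gamma)/(2\rho)$ works when $\max\Gamma<4\rho$.

The distributed forward–backward operators of [4] also have the form (8), up to relaxation. For them, (1) is conical averagedness.

### 3.2 Proof of Theorem 2

Below, $C$ denotes constants depending only on the scheme and on $\Gamma$. By induction on $i$, the maps $z^\gamma$ are Lipschitz, uniformly in $\gamma\in\Gamma$. Since $\ker S^\top=\mathbb R\mathbf1$,
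$$\|z^\gamma(x)-\mathbf1\otimes z_1^\gamma(x)\|\le C\|G_\gamma x\|.\tag{10}$$

**Lemma 5.** *Let $x'=Q_{\delta\gets\gamma}x$, $z=z^\gamma(x)$ and $z'=z^\delta(x')$. Then $z_1'=z_1$ and*
$$\|z'-z\|\le C|\delta-\gamma|\,\|G_\gamma x\|.$$

*Proof.* Put $t=\delta/\gamma$, and let $y,y'$ be the resolvent arguments in (8). The inclusion $y_i-z_i\in(\gamma/d_i)A_iz_i$ gives
$$z_i=J_{(\delta/d_i)A_i}\big(ty_i+(1-t)z_i\big).$$
Hence $\|z_i'-z_i\|\le\|y_i'-ty_i-(1-t)z_i\|$. Using (8), (9) and $Sk=(D-E)\mathbf1$, we compute
$$D\big(y'-ty-(1-t)z\big)=(1-t)(D-E)(\mathbf1\otimes z_1-z)+E(z'-z)-\delta\big(F_i(z')-F_i(z)\big)_{i=1}^N.$$
The first component of the right side is zero, so $z_1'=z_1$. For the other components, (10) gives
$$\|z_i'-z_i\|\le C|\delta-\gamma|\,\|G_\gamma x\|+C\sum_{j<i}\|z_j'-z_j\|.$$
The claim follows by induction on $i$. ∎

**The hypotheses of Theorem 1.** By Lemma 5, relocation preserves $z_1$ and multiplies $x-k\otimes z_1$ by $\delta/\gamma$. Hence
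$$Q_{\beta\gets\delta}Q_{\delta\gets\gamma}=Q_{\beta\gets\gamma}\quad\text{and}\quad Q_{\gamma\gets\gamma}=\mathrm{Id}\quad\text{on all of }X^m.$$
The left sides in (K3) therefore vanish. Formula (9) gives (K1), and Lemma 5 gives (K2), with
$$\kappa(\delta,\gamma)\le C|\delta-\gamma|.$$
We may take $L_{\delta\gets\gamma}=1+C|\delta-\gamma|$.

By (K2), $Q_{\delta\gets\gamma}$ maps $\operatorname{Fix}T_\gamma$ into $\operatorname{Fix}T_\delta$, and its inverse is $Q_{\gamma\gets\delta}$. It is affine in $\delta$. So (9) defines relocators. Continuity of $\gamma\mapsto T_\gamma x$ follows from
$$\|G_\delta x-G_\gamma x\|\le C\|x-Q_{\delta\gets\gamma}x\|+\kappa(\delta,\gamma)\|G_\gamma x\|.$$

To see that fixed points exist, take $v_i\in A_i\xi$ with $\sum_iv_i+F\xi=0$, and put $z=\mathbf1\otimes\xi$. The components of $(D-E)z+\gamma(v_i+F_i(z))_i$ sum to zero, so this vector equals $Sx$ for some $x$. Then $z^\gamma(x)=z$, and $x\in\operatorname{Fix}T_\gamma$.

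Take $(\beta_n)$ from the definition of $BV+\ell^2$ and project it onto $\Gamma$. This increases neither sum in that definition. Both $(\beta_n)$ and $(\gamma_n)$ converge to some $\bar\gamma\in\Gamma$. Both parts of Theorem 1 now apply, so $x_n\rightharpoonup\bar x\in\operatorname{Fix}T_{\bar\gamma}$ and $r_n=o(n^{-1/2})$.

**The resolvent outputs.** We use the usual demiclosedness argument, as in [1]. Let $z_n=z^{\gamma_n}(x_n)$. By Lemma 5, $z^{\gamma_n}(Q_{\gamma_n\gets\bar\gamma}\bar x)=z^{\bar\gamma}(\bar x)$. The uniform Lipschitz bound then shows that $(z_n)$ is bounded. Hence so are the vectors
$$v_{n,i}=\gamma_n^{-1}\big(Sx_n-(D-E)z_n\big)_i-F_i(z_n)\in A_iz_{n,i}.$$

Put $A_0=F$, which is continuous and monotone, hence maximally monotone. Put $z_{n,0}=z_{n,1}$ and $v_{n,0}=Fz_{n,1}$. By (10), $\mathbf1^\top S=0$ and $\mathbf1^\top(D-E)\mathbf1=0$,
$$\max_i\|z_{n,i}-z_{n,1}\|+\Big\|\sum_{i=0}^Nv_{n,i}\Big\|\le Cr_n\to0.$$

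Consider a subsequence along which $z_{n,1}\rightharpoonup\xi$ and $v_{n,i}\rightharpoonup v_i$ for all $i$. Then $z_{n,i}\rightharpoonup\xi$, $\sum_iv_i=0$, and
$$\sum_i\langle z_{n,i},v_{n,i}\rangle\to0=\sum_i\langle\xi,v_i\rangle.$$
For any $(\xi_i',v_i')\in\operatorname{gra}A_i$, we can thus pass to the limit in $\sum_i\langle z_{n,i}-\xi_i',v_{n,i}-v_i'\rangle\ge0$. Maximal monotonicity of $A_0\times\dots\times A_N$ gives $v_i\in A_i\xi$ for every $i$. So $\xi$ solves the inclusion.

Finally, $\bar\gamma v_1=(S\bar x)_1-d_1\xi$, which means $\xi=z_1^{\bar\gamma}(\bar x)$. The cluster point is therefore unique, and $z_{n,i}\rightharpoonup\xi$ for all $i$. ∎

**Other relocators.** Let $K\in\mathbb R^{m\times N}$ satisfy $K\mathbf1=k$. In the relocation step, replace $k\otimes z_1^{\gamma_n}(w_n)$ by $Kz^{\gamma_n}(w_n)$ or by $Kz^{\gamma_n}(x_n)$. By (10), this changes $x_{n+1}$ by $O(|\gamma_{n+1}-\gamma_n|\,r_n)$. Increments of a $BV+\ell^2$ sequence are square summable, so this is an allowed error in (4).

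Theorem 2 therefore also covers the general graph relocator of [1] and Algorithm 2 of [1], where $K=S^\dagger\operatorname{diag}((D-E)\mathbf1)$.

## 4. Proof of Theorem 3

### 4.1 Sufficiency

Let $s_n=\log\gamma_n$, and let $\hat\varepsilon_n$ be the largest number of the form $2^j$, $j\in\mathbb Z$, not exceeding $\varepsilon_n$. Put
$$I=\{n:\tau_n<\hat\varepsilon_n^2\},\qquad t_n=s_n\mathbf1_I(n).$$
For $n\notin I$ we have $s_n^2\le4\hat\varepsilon_n^2\le4\min\{\varepsilon_n^2,\tau_n\}$. So $(s_n-t_n)\in\ell^2$. Also $\sum_{n\in I}\tau_n<\infty$.

On a maximal interval of indices where $\hat\varepsilon_n=2^j$, the function $\mathbf1_I$ is nondecreasing. Such an interval contains at most two indices with $\mathbf1_I(n+1)\ne\mathbf1_I(n)$. At each of them, $|t_{n+1}-t_n|\le\varepsilon_n<2^{j+1}$. Hence
$$\sum_n|t_{n+1}-t_n|\le\sum_{n\in I}\tau_n+8\varepsilon_0<\infty.$$
The reference sequence $\beta_n=e^{t_n}$ shows that $(\gamma_n)\in BV+\ell^2$. Theorem 2 applies with $\Gamma=[e^{-\varepsilon_0},e^{\varepsilon_0}]$. ∎

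### 4.2 A reformulation of DR

Let $\Pi$ be the orthogonal projector onto a closed subspace $V$, and let $\Pi^\perp=\mathrm{Id}-\Pi$. Define
$$\Phi(u,g)=(\Pi u-\Pi^\perp g,\ \Pi g-\Pi^\perp u).$$
Up to signs, this is Spingarn's partial inverse [12]. It is linear and preserves the inner product of the two components. Hence it maps monotone sets to monotone sets.

**Lemma 6.** *Let $B$ be maximally monotone. Suppose that, for all $n$,*
$$u_n=u_{n+1}+(\gamma_n\Pi+\gamma_n^{-1}\Pi^\perp)g_n,\qquad\Phi(u_{n+1},g_n)\in\operatorname{gra}B.$$
*Then $x_n=\Pi u_n+\gamma_n\Pi^\perp u_n$ is a relocated DR sequence for $A=N_V$ and $B$, and $J_{\gamma_nA}x_n=\Pi u_n$.*

*Proof.* Here $J_{\gamma A}=\Pi$ and $Q_{\delta\gets\gamma}=\Pi+(\delta/\gamma)\Pi^\perp$. With $(y,v)=\Phi(u_{n+1},g_n)$, we have
$$y+\gamma_nv=\Pi u_n-\gamma_n\Pi^\perp u_n=2\Pi x_n-x_n.$$
Thus $y=J_{\gamma_nB}(2\Pi x_n-x_n)$, and
$$T_{\gamma_n}x_n=\Pi^\perp x_n+y=\Pi u_{n+1}+\gamma_n\Pi^\perp u_{n+1}.$$
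Relocating this point gives $x_{n+1}$. ∎

### 4.3 Necessity

We construct a pulse $u_n\in L^2(\mathbb R)$ that travels to the right. The stepsizes make its front move faster than its back. Its width tends to infinity while its height stays at least $1/2$. We then show that the whole trajectory is generated by a single monotone operator.

**Step 1: scalar sequences.** Put $a_n=\min\{\varepsilon_n,\sqrt{\tau_n/2},1/2\}$. This sequence is nonincreasing and $\sum a_n^2=\infty$. If it does not tend to zero, replace it by $\min\{a_n,(n+1)^{-1/2}\}$, which keeps both properties. Define
$$\Sigma_n=1+\sum_{j=0}^na_j^2,\qquad\Sigma_{-1}=1,\qquad\omega_n=\frac{a_n}{4\Sigma_n}.$$
Then $(\omega_n)$ is positive and nonincreasing, $\omega_n\le a_n/4\le1/8$, and
$$\sum_n\omega_n^2\le\frac1{16}\sum_n\Big(\frac1{\Sigma_{n-1}}-\frac1{\Sigma_n}\Big)=\frac1{16}.\tag{11}$$
Moreover $\sum a_n\omega_n=\infty$, because $\sum_{n=j+1}^la_n^2/\Sigma_n\ge1-\Sigma_j/\Sigma_l\to1$ as $l\to\infty$, for every $j$.

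To control increments, define
$$b_n=\inf_{l\ge n}\Big(a_l+\sum_{j=n}^{l-1}a_j^2\Big).$$
Then $b_n=\min\{a_n,\,a_n^2+b_{n+1}\}$. Consequently $0\le b_n\le a_n$ and $0\le b_n-b_{n+1}\le a_n^2$.

If $b_n\ne a_n$, then $a_n\omega_n\le a_n^2=b_n-b_{n+1}$. These indices contribute only a finite amount to $\sum a_n\omega_n$. Therefore
$$\sum_nb_n\omega_n=\infty.\tag{12}$$

**Step 2: the subspace and the stepsizes.** Let $v_2(j)$ be the exponent of $2$ in the integer $j\geq1$. Define $\chi=(-1)^{v_2(j)}$ on $[20j,20j+20)$ for $j\ge1$, and $\chi=1$ on $(-\infty,20)$. Let $V\subset L^2(\mathbb R)$ consist of the functions that vanish where $\chi=-1$.

Put
$$\varphi(t)=\min\{1,(\operatorname{dist}(t,20\mathbb Z)-2)_+\},\qquad h(p,q)=\tfrac12\big(\chi(q)-\chi(p)\big)\varphi(p)\varphi(q).$$
Both $\varphi$ and $\chi\varphi$ are $1$-Lipschitz and bounded by $1$. So $|h|\le1$, and $h$ is $1$-Lipschitz in each variable.

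Starting from $p_0=0$ and $q_0=20$, define
$$s_n=b_nh(p_n,q_n),\qquad\gamma_n=e^{s_n},\qquad c_n(t)=e^{s_n\chi(t)},$$
$$p_{n+1}=p_n+\omega_nc_n(p_n),\qquad q_{n+1}=q_n+\omega_nc_n(q_n).$$
We have $1/2\le c_n\le2$. Multiplication by $c_n$ is the operator $\gamma_n\Pi+\gamma_n^{-1}\Pi^\perp$.

The stepsizes are admissible and tend to $1$, since $|s_n|\le a_n$ and
$$|s_{n+1}-s_n|\le(b_n-b_{n+1})+4b_n\omega_n\le2a_n^2\le\tau_n.$$
Either $s_n=0$, or both $p_n$ and $q_n$ are at distance more than $2$ from $20\mathbb Z$. In both cases,
$$c_n\text{ is constant on }(p_n-2,p_n+2)\text{ and on }(q_n-2,q_n+2).\tag{13}$$

**Step 3: the width $W_n=q_n-p_n$ tends to infinity.** If $s_n\ne0$, then $\chi(q_n)=-\chi(p_n)=\operatorname{sign}s_n$. Thus, for all $n$,
$$W_{n+1}-W_n=2\omega_n\sinh|s_n|\ge2b_n\omega_n|h(p_n,q_n)|.\tag{14}$$

Suppose that $W_n\uparrow W<\infty$. Write $W=20l+w$ with an integer $l\ge1$ and $|w|\le10$. The set
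$$\mathcal J=\{j\ge1:v_2(j)=v_2(l)+1\}$$
is an infinite arithmetic progression, and $v_2(j+l)=v_2(l)$ for $j\in\mathcal J$.

For $j\in\mathcal J$, put $\xi_j=20j+10-w/2$. The function $\chi$ has opposite signs at $\xi_j$ and $\xi_j+W$. Both points are at distance at least $5$ from $20\mathbb Z$. Hence $|h(p_n,q_n)|=1$ whenever $|p_n-\xi_j|\le1$ and $W-W_n\le1$. Since $p_{n+1}-p_n\le1/4$, this holds for every large $n$ such that $[p_n,p_{n+1})$ meets
$$Y=\bigcup_{j\in\mathcal J}[\xi_j,\xi_j+1].$$

By (12), $p_n\to\infty$. Define $b(t)=b_n$ on $[p_n,p_{n+1})$. This function is nonincreasing, and $\int_0^\infty b\ge\frac12\sum b_n\omega_n=\infty$. The unit intervals in $Y$ are equally spaced, so $\int_Yb=\infty$ as well.

Each interval $[p_n,p_{n+1})$ contributes at most $2b_n\omega_n$ to $\int_Yb$. So the right side of (14) has infinite sum, a contradiction. Hence $W_n\to\infty$.

**Step 4: the pulses.** Let $d_n(t)=\operatorname{dist}(t,[p_n,q_n])$ and $u_0=(1-d_0^2)_+$. Define
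$$K_n(t)=\int_0^t\frac{dy}{\omega_nc_n(y)},\qquad u_{n+1}(t)=\int_{-\infty}^te^{K_n(y)-K_n(t)}K_n'(y)\,u_n(y)\,dy.$$
Then, almost everywhere,
$$u_{n+1}+\omega_nc_nu_{n+1}'=u_n.\tag{15}$$
Each $K_n'$ lies between two positive constants. Young's convolution inequality and (15) show inductively that $u_n\in H^1(\mathbb R)$. Each $u_n$ is nonnegative, is not identically zero, and vanishes on $(-\infty,-1]$.

We claim that
$$u_n\ge\psi_n:=1-8\sum_{j<n}\omega_j^2-d_n^2.\tag{16}$$
This holds for $n=0$. Assume it holds for $n$.

Let $f(t)=t_+^2$, so that $d_n(t)^2=f(p_n-t)+f(t-q_n)$. We use the inequality $f(t+r)\le f(t)+rf'(t)+r^2$ on each of these two terms. It gives
$$d_n(t)^2\le d_{n+1}(t)^2-\omega_nc_n(p_n)f'(p_{n+1}-t)+\omega_nc_n(q_n)f'(t-q_{n+1})+8\omega_n^2.$$

Let $t\in Z:=(p_{n+1}-1,q_{n+1}+1)$. If $f'(p_{n+1}-t)\ne0$, then $|t-p_n|<2$, so $c_n(p_n)=c_n(t)$ by (13). The same argument applies at the right endpoint. Hence, on $Z$,
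$$\psi_{n+1}+\omega_nc_n\psi_{n+1}'\le\psi_n\le u_n.$$
By (15), the function $e^{K_n}(u_{n+1}-\psi_{n+1})$ is nondecreasing on $Z$. Outside $Z$, and in particular at its left endpoint, $\psi_{n+1}\le0\le u_{n+1}$. This proves (16).

By (11) and (16), $u_n\ge1/2$ on $[p_n,q_n]$. Also $\chi=1$ on $[20j,20j+20)$ for every odd $j$. Step 3 therefore gives
$$\|\Pi u_n\|\to\infty.\tag{17}$$

**Step 5: a sign condition.** We show that
$$\langle u_j,u_n'\rangle\ge0\qquad(j<n).\tag{18}$$

First we construct points $0=m_0\le m_1\le\cdots$ with two properties:

- $u_n$ is nondecreasing to the left of $m_n$ and nonincreasing to its right;
- $u_n-u_{n+1}$ is nonnegative to the left of $m_{n+1}$ and nonpositive to its right.

The first property holds for $n=0$. Given $m_n$, put $\Theta=e^{K_n}(u_n-u_{n+1})$. By (15), $\Theta$ has the sign of $u_{n+1}'$, and $\Theta'=e^{K_n}u_n'$. Since $\Theta$ vanishes on $(-\infty,-1]$, it is nonnegative on $(-\infty,m_n]$ and nonincreasing on $[m_n,\infty)$.

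The function $\Theta$ takes a negative value, because a nonzero $L^2$ function cannot be nondecreasing on $\mathbb R$. Thus $\Theta$ has a zero $m_{n+1}\ge m_n$. This point has the required properties.

Now fix $j<n$ and put $H=u_j-u_n$. Then $H\ge0$ on $(-\infty,m_j]$, $H\le0$ on $[m_n,\infty)$, and $H$ is nonincreasing on $[m_j,m_n]$. So $H$ has a zero $\zeta\in[m_j,m_n]$, with $H\ge0$ to its left and $H\le0$ to its right.

Using $\int_{\mathbb R}u_nu_n'=0$ and $\int_\zeta^\infty HH'=0$, we get
$$\langle u_j,u_n'\rangle=\int_{\mathbb R}Hu_n'=\int_{-\infty}^\zeta Hu_n'+\int_\zeta^\infty Hu_j'.$$
Both integrands on the right are nonnegative, since $m_j\le\zeta\le m_n$. This proves (18).

**Step 6: the operator.** Put $g_n=\omega_nu_{n+1}'$. Then $\langle u_{n+1},g_n\rangle=0$. For $j<n$, integration by parts, (18) and $\omega_j\ge\omega_n$ give
$$\langle u_{j+1}-u_{n+1},\,g_j-g_n\rangle=(\omega_j-\omega_n)\langle u_{j+1},u_{n+1}'\rangle\ge0.$$
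So $\mathcal M=\{(0,0)\}\cup\{(u_{n+1},g_n):n\ge0\}$ is monotone.

Let $B$ be a maximally monotone extension of $\Phi(\mathcal M)$. Then $0\in B0$. By (15), Lemma 6 applies, and (17) gives
$$\|x_n\|\ge\|J_{\gamma_nA}x_n\|=\|\Pi u_n\|\to\infty.\qquad∎$$

## 5. The exponent 1/2 for convex problems

The operator $B$ above need not be a subdifferential. The same critical exponent nevertheless holds for convex feasibility.

**Proposition 7.** *Let $(\varepsilon_n)$ be positive and nonincreasing, with $\sup_nn\varepsilon_n^2=\infty$. There exist closed subspaces $U,V\subset\ell^2$ and stepsizes with $|\log\gamma_n|\le\varepsilon_n$ such that relocated DR for $(N_V,N_U)$ has an unbounded orbit.*

*Proof.* First work in $\mathbb R^2$, with $V=\mathbb R(1,0)$ and $U_\omega=\mathbb R(1,-\omega)$. For $u=(a,b)$ and $g=\omega(-b,a)$, we have $\Phi(u,g)\in U_\omega\times U_\omega^\perp$. By Lemma 6, the iteration becomes
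$$u_{n+1}=\frac1{1+\omega^2}\begin{pmatrix}1&\omega\gamma_n\\-\omega/\gamma_n&1\end{pmatrix}u_n.$$

Write $u_n=R_n(\cos\vartheta_n,\sin\vartheta_n)$ and $\gamma_n=e^{s_n}$, where $|s_n|\le1/2$. For small $\omega>0$, Taylor expansion gives, with absolute implied constants,
$$\log(R_{n+1}/R_n)=\omega\sinh(s_n)\sin2\vartheta_n+O(\omega^2),$$
$$\vartheta_n-\vartheta_{n+1}=\omega(\gamma_n\sin^2\vartheta_n+\gamma_n^{-1}\cos^2\vartheta_n)+O(\omega^2)\in[\omega/2,2\omega].$$
In particular, $\log R_n$ falls by at most $1$ per step.

The integral of $|\sin2\vartheta|$ over an interval of length $l$ is at least $2l/\pi-1$. Comparing with a Riemann sum, over any $M$ consecutive steps we obtain
$$\sum\omega|\sin2\vartheta_n|\ge\frac{\omega M}{2\pi}-\frac12-O(\omega^2M).$$

Given $0<\epsilon\le1/2$, take $\omega=c\epsilon$ with $c>0$ a small absolute constant. During these $M$ steps choose $s_n=\epsilon\operatorname{sign}(\sin2\vartheta_n)$. Then $\log R_n$ increases by at least $c'\epsilon^2M-1$, where $c'>0$ is absolute.

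We now define times $0=n_0<n_1<\cdots$. Suppose the stepsizes with $n<n_{j-1}$ have been chosen. By hypothesis, we can choose $n_j>n_{j-1}$ so that $\epsilon=\min\{\varepsilon_{n_j},1/2\}$ satisfies
$$c'\epsilon^2(n_j-n_{j-1})-1-n_{j-1}-j\log2\ge j.$$
Give the $j$th copy of $\mathbb R^2$ the parameter $\omega=c\epsilon$ and the initial point $(2^{-j},0)$ at time $0$. For $n_{j-1}\le n<n_j$, choose $s_n$ by the sign rule for this copy. Then $|s_n|\le\varepsilon_n$, and this copy has $R_{n_j}\ge e^j$.

Take the Hilbert direct sums of these planes and subspaces. The initial point is square summable, and the iteration acts on each plane separately. Hence $\|x_{n_j}\|\ge e^{j-1/2}$. ∎

**Scope.** Theorem 3 characterizes the nonincreasing bounds on deviations and increments that guarantee convergence. It does not assert that every individual sequence outside $BV+\ell^2$ fails. The counterexamples are infinite-dimensional, and we do not determine the threshold in a fixed finite dimension.
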